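# A short proof of the Andrews–McCoy theorem on flows by high powers of curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews and McCoy proved that a sufficiently pinched convex hypersurface contracts to a round point under any smooth parabolic speed that is homogeneous of degree greater than one. We give a short proof of the full theorem. One application of the maximum principle shows that the pinching is preserved, that it improves, and that a small power of the speed is uniformly Lipschitz as a function of the normal direction. The rest follows from linear parabolic theory and an integration in time. We also give a short independent proof of their estimate for the ratio of circumradius to inradius, which the flow argument no longer needs.

## 1. Introduction

Let $n\ge2$ and $\alpha>1$. For a symmetric $n\times n$ matrix $A$, write $H=\operatorname{tr}A$ and let $\mathring A$ be the trace-free part. Fix $0<\delta_0<\frac1{n(n-1)}$. Then
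$$\Gamma=\{A:\ H>0,\ |\mathring A|^2<\delta_0H^2\}$$
is a convex cone of positive definite matrices. Let $F:\Gamma\to(0,\infty)$ be smooth, $O(n)$-invariant and homogeneous of degree $\alpha$, with
$$F(I)=1,\qquad \dot F>0,\qquad |\ddot F(A)[V,V]|\le\mu H^{\alpha-2}|V|^2. \tag{1.1}$$
Dots denote derivatives in the matrix argument. No convexity or concavity of $F$ is assumed. We study the flow
$$\partial_tX=-F(A)\,\nu, \tag{1.2}$$
where $\nu$ is the outer unit normal and $A$ is the Weingarten map.

**Theorem A** ([AM, Theorem 4.2]). *There is $\delta=\delta(n,\alpha,\mu)>0$ with the following property. Let $X_0:M^n\to\mathbb R^{n+1}$ be a smooth embedding of a closed connected manifold, with $A\in\Gamma$ and $|\mathring A|^2<\delta H^2$ everywhere. Then (1.2) has a unique maximal smooth solution with initial value $X_0$. It is defined on a finite interval $[0,T)$ and converges uniformly to a point $p$ as $t\to T$. Moreover,*
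$$\frac{X(\cdot,t)-p}{R(t)},\qquad\text{where } R(t)=\big((1+\alpha)(T-t)\big)^{1/(1+\alpha)},$$
*converges in $C^\infty$ to an embedding whose image is the unit sphere.*

In [AM] the speed is normalized by $F(I)=n^\alpha$, which only rescales time and $\mu$. With $F(I)=1$, a shrinking sphere has radius exactly $R(t)$.

The other main result of [AM] concerns the circumradius $\varrho_+$ and inradius $\varrho_-$ of a convex hypersurface with principal curvatures $\kappa_1\le\dots\le\kappa_n$.

**Theorem B** ([AM, Theorem 3.1]). *Let $C_1:(0,\infty)\to[0,\infty)$ and $\gamma>0$. There is $C_2>0$ such that $\varrho_+\le(1+\gamma)\varrho_-$ for every smooth closed convex hypersurface in $\mathbb R^{n+1}$ satisfying $\varrho_+\le C_2$ and*
$$\kappa_n\le(1+\beta)\kappa_1+C_1(\beta)\quad\text{for all }\beta>0.$$

### Previous work

Chow [Ch], Schulze [S] and Alessandroni–Sinestrari [AS] proved Theorem A for powers of the Gauss, mean and scalar curvature respectively. Their arguments use a divergence structure. For general speeds, the main difficulty is that the rescaled equation degenerates wherever the rescaled speed is small. The proof in [AM] has the following steps:

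1. Two maximum principle arguments, based on a cubic curvature inequality, preserve and then improve the pinching.
2. Tso's argument bounds the speed from above.
3. A barrier argument, the Krylov–Safonov theorem and a Cordes–Nirenberg theorem give Hölder estimates for the normal, the speed and the curvature in turn.
4. An earlier width estimate of Andrews gives contraction to a point.
5. Theorem B, proved with mixed volumes and Diskant's inequalities, gives roundness in the Hausdorff sense.
6. Spherical barriers and an inequality of Smoczyk turn this roundness into a lower bound for the rescaled speed.

I know of no simpler proof in this generality. Steps 5 and 6 are reused in [AC], and McCoy [M] extends the theorem to nonhomogeneous speeds. For some special speeds the pinching hypothesis has since been removed, including powers of the Gauss curvature [AGN, BCD] and, recently, the elementary symmetric functions [LWZZ]. Those proofs use entropies particular to the speed and do not give Theorem A.

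### What is new

The theorems are due to Andrews and McCoy. The contribution here is their proofs, and in particular the estimate
$$\frac{|\mathring A|^2}{H^2}+\eta\,|\nabla\log F|^2<\sigma\min\Big\{1,\Big(\frac{F_0}{F}\Big)^{2\epsilon}\Big\}$$
of Proposition 1. Here $\nabla$ is the gradient on the unit sphere of normal directions, and $\eta,\sigma,F_0,\epsilon$ are positive constants.

The estimate bounds the oscillation of $F^\epsilon$ up to the final time. Hence the speed can only blow up everywhere at once, with $\max F/\min F\to1$, and the degeneracy never arises. This replaces step 1 and makes steps 2, 4, 5 and 6 unnecessary. It also reduces step 3 to a perturbation of the heat equation, with no use of Krylov–Safonov. Because we estimate the gradient of the speed rather than of the whole curvature tensor, third derivatives of $F$ do not enter, and $\delta$ depends only on $n,\alpha,\mu$.

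Several ideas are borrowed. Absorbing the errors of a gradient estimate into the good term of a pinching estimate goes back to Hamilton [Ha] and Huisken [Hu]; see also [HS]. The support function formulation is standard [T, A]. The truncated barrier, and the use of a Cordes–Nirenberg argument in place of concavity, come from [AM]. No result of [AM] is used.

### Standard facts used

Besides the maximum principle and elementary facts about convex hypersurfaces, we use three textbook results. Write $C^{1/2,1/4}$ for the parabolic Hölder space with exponent $\frac12$ in space and $\frac14$ in time.

**(S1) Short-time existence** [G, §2.5]. A smooth scalar second order equation on a closed manifold, strictly parabolic at a smooth initial function, has a unique smooth solution for a short time.

**(S2) The heat operator in $L^q$** [LSU, Ch. IV, §3 and Ch. II, §3]. Let $q=2(n+2)$. If $y$ is smooth with compact support in $\mathbb R^n\times(-\infty,0]$, then
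$$\|\partial_sy\|_q+\|D^2y\|_q\le C(n)\,\|\partial_sy-\Delta y\|_q.$$
The $C^{1/2,1/4}$ norms of $y$ and $Dy$ are at most $C(n)(\|y\|_q+\|\partial_sy\|_q+\|D^2y\|_q)$.

**(S3) Interior Schauder estimate** [L, Ch. IV]. Let $y$ be a smooth solution of $\partial_ty=a^{ij}D_{ij}y+f$ on $B_\ell\times(-\ell^2,0]$. The $C^{1/2,1/4}$ norms of $y,Dy,D^2y$ on $B_{\ell/2}\times(-\ell^2/4,0]$ are bounded in terms of $n$, $\ell$, $\sup|y|$, the ellipticity constants, and the $C^{1/2,1/4}$ norms of $a^{ij}$ and $f$.

**Conventions.** Positive constants $c,C$ depend only on $n,\alpha,\mu$. So do the constants implied by $O(\cdot)$, except in §5. We take $\delta=\epsilon^2$, where $\epsilon=\epsilon(n,\alpha,\mu)\in(0,1)$ is small enough to meet the finitely many requirements of §§2–4. The constants $c,C$ do not depend on $\epsilon$.

## 2. The flow on the sphere of normals

Let $g$ and $\nabla$ be the metric and connection of the unit sphere $S^n$. By Hadamard's theorem, a closed connected hypersurface with $A>0$ bounds a convex body, and its Gauss map $\nu$ is a diffeomorphism. If $u:S^n\to\mathbb R$ is its support function, the point with normal $z$ is
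$$Y(z)=u(z)z+\nabla u(z),\qquad\text{and}\qquad dY=r:=\nabla^2u+ug=A^{-1}.$$
Conversely, every smooth $u$ with $r>0$ arises in this way.

Writing $X=Y\circ\nu$, we get $\partial_tX=(\partial_tu)\nu+\nabla\partial_tu+r\,\partial_t\nu$. Thus (1.2) is equivalent to the scalar equation
$$\partial_tu=G(r),\qquad G(r):=-F(r^{-1}), \tag{2.1}$$
together with the ordinary differential equation
$$\partial_t\nu=(r^{-1}\nabla F)\circ\nu. \tag{2.2}$$
Here and below the speed $F=-G(r)$ is regarded as a function of $(z,t)$.

The matrix $a:=\dot G(r)=A\dot FA$ is positive definite. By (S1), there is a unique maximal solution with $A\in\Gamma$, on some interval $[0,T)$. Equation (2.1) is invariant under rotations of $S^n$ and under the scaling $u\mapsto ku(z,k^{-1-\alpha}t)$.

**Pinched matrices.** Define $Q(r)=|\mathring A|^2/H^2$, where $A=r^{-1}$. If $A\in\Gamma$ and $Q\le\epsilon^2$, then
$$F^{1/\alpha}r=I+O(\sqrt Q),\qquad F^{-1-1/\alpha}a=\tfrac\alpha nI+O(\sqrt Q),\qquad F^{-1-2/\alpha}|\ddot G|\le C. \tag{2.3}$$
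Indeed, the left sides are scale invariant, so we may assume $H=n$. Then $|A-I|=n\sqrt Q$. Invariance and Euler's relation give $\dot F(I)=\frac\alpha nI$. Integrating the bound in (1.1) along the segment from $I$ to $A$ gives $F(A)=1+O(\sqrt Q)$ and $\dot F(A)=\frac\alpha nI+O(\sqrt Q)$. Now (2.3) follows from the chain rule.

**The Codazzi identity.** The tensor $\nabla r$ is totally symmetric. Taking a trace gives
$$\operatorname{div}\mathring r=\tfrac{n-1}{n}\nabla\operatorname{tr}r,\qquad\text{and hence}\qquad|\nabla r|\le C|\nabla\mathring r|. \tag{2.4}$$

**Evolution equations.** Let $L=\partial_t-a^{ij}\nabla_i\nabla_j$. By (2.1), $\partial_tr=-(\nabla^2F+Fg)$. Since $\partial_tF=-a^{ij}\partial_tr_{ij}$, we obtain
$$LF=(\operatorname{tr}a)F. \tag{2.5}$$
The Codazzi and Ricci identities give
$$\nabla_i\nabla_jr_{kl}=\nabla_k\nabla_lr_{ij}+g_{ij}r_{kl}-g_{kl}r_{ij}+g_{il}r_{jk}-g_{jk}r_{il}.$$
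Contract this with $a^{kl}$. The last two terms cancel because $a$ commutes with $r$, and $a^{kl}r_{kl}=\alpha F$ by homogeneity. Expanding $\partial_tr=\nabla^2(G(r))-Fg$ therefore yields
$$Lr_{ij}=\ddot G[\nabla_ir,\nabla_jr]+(\alpha-1)Fg_{ij}-(\operatorname{tr}a)\,r_{ij}. \tag{2.6}$$

## 3. The main estimate

Put $w=\log F$ and $F_0=\max F(\cdot,0)$. By the hypothesis of Theorem A, we can choose $\sigma$ with
$$\max Q(\cdot,0)<\sigma<\min\{\delta_0,\epsilon^2\}.$$
Then choose $\eta\in(0,\epsilon]$ so small that
$$Z:=Q+\eta|\nabla w|^2$$
is less than $\sigma$ at $t=0$.

**Proposition 1.** *On $S^n\times[0,T)$ we have $Z<\sigma\min\{1,(F_0/F)^{2\epsilon}\}$.*

*Proof.* The inequality holds at $t=0$. Suppose it fails, and consider a point of equality at the first time of failure. Choose $\lambda\in\{0,2\epsilon\}$ so that $\Theta=\sigma(F_0/F)^\lambda$ equals the right side at this point. Up to that time $Z\le\Theta$ everywhere. So at this point
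$$0<Z=\Theta\le\epsilon^2,\qquad L(Z-\Theta)\ge0. \tag{3.1}$$
All calculations below are made there.

Rescaling the solution, and $F_0$ with it, preserves (3.1). We may therefore assume $r=I+B$ with $\operatorname{tr}B=0$. By (2.3),
$$|B|\le C\sqrt Q\le C\epsilon,\qquad F=1+O(\epsilon),\qquad a=\tfrac\alpha nI+O(\epsilon),\qquad|\ddot G|\le C.$$
In particular $|\nabla w|+|\nabla a|\le C|\nabla r|$. Set
$$E=Q+|\nabla r|^2.$$
Then $0<\Theta=Z\le CE$. We compare each of the three terms of $L(Z-\Theta)$ with $E$.

*The pinching term.* As a function of a matrix, $Q$ is smooth near $I$ and depends only on $n$. It satisfies $Q(I+V)=n^{-2}|\mathring V|^2+O(|V|^3)$. So at $r=I+B$, Taylor's formula gives
$$|\dot Q|\le C\epsilon,\qquad \dot Q[B]=2Q+O(|B|^3)\ge Q,\qquad \ddot Q[V,V]=2n^{-2}|\mathring V|^2+O(\epsilon)|V|^2.$$
Since $Q$ is homogeneous of degree zero, $\dot Q[r]=0$. Hence $\dot Q[I]=-\dot Q[B]\le-Q$. Using (2.6) and then (2.4), we find for small $\epsilon$
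$$\begin{aligned}
LQ&=\dot Q[Lr]-a^{ij}\ddot Q[\nabla_ir,\nabla_jr]\\
&\le-(\alpha-1)FQ-2\alpha n^{-3}|\nabla\mathring r|^2+C\epsilon|\nabla r|^2\ \le\ -cE.
\end{aligned} \tag{3.2}$$

*The gradient term.* By (2.5),
$$\partial_tw=a^{ij}\big(\nabla_i\nabla_jw+\nabla_iw\nabla_jw+g_{ij}\big).$$
Differentiate once. Commuting derivatives produces a term $O(|\nabla w|)$, so
$$|L\nabla w|\le C|\nabla r|\,\big(|\nabla^2w|+|\nabla w|^2+1\big).$$
Young's inequality and $|\nabla w|\le C|\nabla r|$ now give
$$L|\nabla w|^2\le2|\nabla w|\,|L\nabla w|-c|\nabla^2w|^2\le C\big(1+|\nabla w|^2\big)|\nabla r|^2.$$
Since $\eta(1+|\nabla w|^2)\le\eta+Z\le2\epsilon$, it follows that
$$\eta\,L|\nabla w|^2\le C\epsilon E. \tag{3.3}$$

*The barrier.* By (2.5), and because $\lambda\le2\epsilon$ and $\Theta\le\min\{1,CE\}$,
$$-L\Theta=\lambda\Theta\big(\operatorname{tr}a+(1+\lambda)a^{ij}\nabla_iw\nabla_jw\big)\le C\epsilon\,\Theta\,(1+|\nabla r|^2)\le C\epsilon E. \tag{3.4}$$

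Adding (3.2)–(3.4) gives $L(Z-\Theta)\le(-c+C\epsilon)E$. This is negative for small $\epsilon$, contradicting (3.1). ∎

## 4. Regularity

**Lemma 2.** *Let $u$ be a smooth solution of (2.1) on $S^n\times[-\tau,0]$ with*
$$Q\le\sigma<\min\{\delta_0,\epsilon^2\},\qquad |u|+|\log F|+|\nabla\log F|\le K.$$
*Then each norm $\|u(\cdot,0)\|_{C^k}$ is bounded in terms of $k,K,\tau,\sigma$ and the function $F$ on $\Gamma$.*

*Proof.* In this proof, "bounded" means bounded in terms of the listed data. By (2.3), $r$ stays in a fixed compact subset of the domain of $G$. Hence $\nabla^2u=r-ug$ is bounded, and so is $\nabla u$.

Let $\xi$ be one of the rotation fields $z_i\partial_j-z_j\partial_i$ on $S^n$, and put $v=\xi u$. Then $v$ and $\nabla v$ are bounded. By the rotation invariance of (2.1),
$$\partial_tv=a^{ij}(\nabla_i\nabla_jv+vg_{ij}). \tag{4.1}$$

Take normal coordinates $x$ about any $z_0\in S^n$, and introduce the time variable
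$$s=\frac\alpha n\int_0^tF(z_0,t')^{1+1/\alpha}\,dt'.$$
This change of variable is bi-Lipschitz with bounded constants. Equation (4.1) becomes $\partial_sv=b^{ij}D_{ij}v+f$ with $f$ bounded. By (2.3),
$$b^{ij}=\Big(\frac{F(x,t)}{F(z_0,t)}\Big)^{1+1/\alpha}\big(g^{ij}+O(\epsilon)\big).$$
Since $|\nabla\log F|\le K$, we have $|b^{ij}-\delta^{ij}|\le C\epsilon$ on a cylinder $\{|x|<\ell,\ -\ell^2<s\le0\}$, with $\ell>0$ depending only on the data.

Let $\chi$ be a cutoff function that vanishes near the sides and bottom of this cylinder and equals $1$ on the cylinder of half the radius. Since $v$ and $Dv$ are bounded, $y=\chi v$ satisfies
$$|\partial_sy-\Delta y|\le C\epsilon|D^2y|+K'$$
on its support, with $K'$ bounded. Apply (S2). For small $\epsilon$, the term $C\epsilon\|D^2y\|_q$ is absorbed on the left. Thus $y$ and $Dy$ are bounded in $C^{1/2,1/4}$.

The rotation fields span every tangent space of $S^n$, and $\partial_tu=-F$ is bounded. So the spatial derivatives of $u$ of order at most $2$ are bounded in $C^{1/2,1/4}$ on $S^n\times[-\tau',0]$, with $\tau'>0$ depending only on the data.

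Suppose this holds for the derivatives of order at most $k$, where $k\ge2$. Differentiate (4.1) $k-2$ times in local coordinates. Each derivative of $v$ of order $k-2$ then solves an equation as in (S3), whose coefficients and inhomogeneous term involve at most $k$ derivatives of $u$. By (S3), the same bound holds on a shorter time interval for the derivatives of $v$ of order $k$, hence for those of $u$ of order $k+1$. The lemma follows by induction. ∎

## 5. Proof of Theorem A

In this section, the constants $K,K_k$ and those implied by $O(\cdot)$ may depend on the solution, but not on $(z,t)$.

Let $\phi(t)=\min F(\cdot,t)$, which is nondecreasing by (2.5). Proposition 1 bounds both $|\nabla\log F|$ and $|\nabla F^\epsilon|$. Since $S^n$ has diameter $\pi$, it gives
$$\phi^\epsilon\le F^\epsilon\le\phi^\epsilon+K,\qquad Q\le\min\{\sigma,K\phi^{-2\epsilon}\}. \tag{5.1}$$

**Step 1: the speed blows up in finite time.** Let a bar denote the average over $S^n$. Since $\operatorname{tr}r=\Delta u+nu$,
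$$\bar u=\tfrac1n\,\overline{\operatorname{tr}r}>0,\qquad \bar u'=-\bar F\le-\phi(0).$$
Thus $T<\infty$.

Suppose $\phi$ is bounded. Then $F$ is bounded by (5.1), and hence so is $u$. Lemma 2 bounds every $C^k$ norm of $u(\cdot,t)$ for $T/2\le t<T$. As $\partial_tu$ is bounded, $u(\cdot,t)$ converges smoothly as $t\to T$. The limit has $r>0$ by (2.3), and $Q\le\sigma<\delta_0$. So (S1) extends the solution past $T$, a contradiction. Therefore $\phi(t)\to\infty$.

**Step 2: contraction to a point, and its rate.** By (5.1) and (2.3),
$$F=\phi\,\big(1+O(\phi^{-\epsilon})\big),\qquad r=\phi^{-1/\alpha}\big(I+O(\phi^{-\epsilon})\big). \tag{5.2}$$
In particular $dY=r\to0$ uniformly, so the diameters tend to zero. The enclosed bodies are nested because $\partial_tu<0$. They therefore shrink to a point $p$, which we take as the origin. Then $u\to0$ uniformly.

Averaging (5.2) gives
$$\bar u=\phi^{-1/\alpha}\big(1+O(\phi^{-\epsilon})\big),\qquad \bar u^\alpha\bar u'=-1+O(\phi^{-\epsilon}).$$
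Integrate the second relation from $t$ to $T$. Since $\phi$ is nondecreasing, we get $\bar u^{1+\alpha}=R^{1+\alpha}(1+O(\phi^{-\epsilon}))$. Comparing with the first relation and using (5.2), we obtain
$$F=R^{-\alpha}\big(1+O(R^{\theta})\big),\qquad \theta=\alpha\epsilon. \tag{5.3}$$
Since $R'=-R^{-\alpha}$, one more integration gives
$$u(z,t)=\int_t^TF(z,t')\,dt'=R\,\big(1+O(R^\theta)\big). \tag{5.4}$$

**Step 3: smooth convergence.** For $t$ near $T$, consider the rescaled solution
$$\hat u(z,s)=R(t)^{-1}\,u\big(z,\ t+R(t)^{1+\alpha}s\big),\qquad -1\le s\le0.$$
Over the corresponding time interval, $R/R(t)$ lies between $1$ and $(2+\alpha)^{1/(1+\alpha)}$. By (5.3), (5.4) and Proposition 1, $\hat u$ satisfies the hypotheses of Lemma 2 with constants independent of $t$. Hence $u/R$ is bounded in every $C^k(S^n)$.

The interpolation inequality $\|f\|_{C^k}^2\le K_k\|f\|_{C^0}\|f\|_{C^{2k}}$ and (5.4) now give
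$$\|u/R-1\|_{C^k}\le K_kR^{\theta/2}\qquad\text{for every }k. \tag{5.5}$$
So $Y/R$ converges smoothly to the inclusion $S^n\subset\mathbb R^{n+1}$.

It remains to return to the parametrization $X=Y\circ\nu$. By (5.5) and homogeneity, the vector field in (2.2) satisfies
$$\|r^{-1}\nabla F\|_{C^k}\le K_kR^{-1-\alpha+\theta/2}.$$
The right side is integrable up to $T$, because $dt=-R^\alpha\,dR$. Apply Gronwall's inequality to (2.2) and its spatial derivatives. It shows that the diffeomorphisms $\nu(\cdot,t):M\to S^n$ converge smoothly, with Jacobians bounded away from zero. Their limit $\nu_T$ is a covering of $S^n$ by the connected manifold $M$, hence a diffeomorphism. Therefore
$$X/R=(Y/R)\circ\nu\longrightarrow\nu_T\qquad\text{in }C^\infty.$$
This proves Theorem A. ∎

## 6. Proof of Theorem B

This section does not use the flow. We need the hypothesis only for $\beta\le1$.

We may assume that all principal curvatures are positive. To see this, let $j$ be the gauge function of the enclosed body about an interior point. The hypersurfaces $\{j(x)+s|x|^2=1\}$ have positive curvatures and converge smoothly to the given one as $s\downarrow0$. For small $s$ they satisfy the hypothesis for all $\beta\le1$, with $C_1+1$ in place of $C_1$.

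Put the origin at the circumcentre, so that $|u|\le\varrho_+$ and $|\nabla u|\le\varrho_+$. Let $r_1\le\dots\le r_n$ be the eigenvalues of $r$. Multiplying the hypothesis by $r_1r_n$ gives
$$r_n-r_1\le\beta r_1+C_1(\beta)\,r_1r_n\le\beta\operatorname{tr}r+C_1(\beta)\langle S,r\rangle,\qquad S:=(\operatorname{tr}r)g-r.$$
By the Codazzi identity, $S$ is divergence free. Integrating over $S^n$ and using $r=\nabla^2u+ug$, we find
$$\int\operatorname{tr}r=n\int u\le C(n)\varrho_+,\qquad \int\langle S,r\rangle=(n-1)\int u\operatorname{tr}r\le C(n)\varrho_+^2.$$
Consequently
$$\frac1{\varrho_+}\int|\mathring r|\le C(n)\big(\beta+C_1(\beta)\varrho_+\big). \tag{6.1}$$

Suppose the theorem fails. Then there is a sequence of such hypersurfaces with $\varrho_+\to0$ and $\varrho_+>(1+\gamma)\varrho_-$. Since $\beta$ is arbitrary, the left side of (6.1) tends to zero. By Arzelà–Ascoli, a subsequence of the functions $u/\varrho_+$ converges uniformly. Its limit $u_\infty$ is the support function of a compact convex set of circumradius $1$.

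Let $\varphi$ be a spherical harmonic with $\Delta\varphi=-\Lambda\varphi$. By (2.4) and integration by parts,
$$\int\langle\mathring r,\nabla^2\varphi\rangle=\frac{n-1}n\int(\Delta u+nu)\,\Delta\varphi=\frac{n-1}n\,\Lambda(\Lambda-n)\int u\varphi.$$
Divide by $\varrho_+$ and pass to the limit. We find that $\int u_\infty\varphi=0$ unless $\Lambda\in\{0,n\}$. So $u_\infty$ is a constant plus a linear function, and the limit set is a ball of radius $1$. Uniform convergence of the support functions then gives $\varrho_-/\varrho_+\to1$, a contradiction. ∎
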